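\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\va}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{notation}{Notation}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\title{Existence of global smooth solutions for viscous bubbly liquid models of Iordanskii--Kogarko--van Wijngaarden type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the bubbly liquid model of Iordanskii, Kogarko and van Wijngaarden with constant viscosity coefficients, in which the compressible Navier--Stokes equations are coupled with the Rayleigh--Plesset equation.\\
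We show that in dimension two, smooth periodic initial data of arbitrary size generate a unique global smooth solution. In particular the bubbles neither collapse nor become infinitely large in finite time. No damping of the bubble oscillations is required.
In dimension three we show that a smooth solution can be continued as long as its velocity remains bounded.
\end{abstract}

\section{Introduction}
\subsection{Derivation of the bubbly liquid model}
We consider a liquid carrying a large number of small gas bubbles. The classical continuum description of such a mixture goes back to Iordanskii \cite{Io}, Kogarko \cite{Ko} and van Wijngaarden \cite{vW}, see also \cite{Br,CMPT}. Viscous models of this type are used to compute cavitating flows, for instance in \cite{KKY}.

The liquid is incompressible, of density $\rho_l$. The bubbles are spherical, of radius $R(t,x)>0$, and move with the velocity $u(t,x)$ of the mixture. Their mass is neglected and their number $n$ per unit mass is constant. The density $\rho$ of the mixture is then given by $1/\rho=1/\rho_l+\frac43\pi nR^3$. The pressure $p$ is linked to $R$ by the Rayleigh--Plesset equation. We take $\rho_l$ as unit of density and $(\frac43\pi n\rho_l)^{-1/3}$ as unit of length, and we write $\dot f=\p_tf+u\cdot\n f$. The system reads:
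\begin{equation}
\begin{cases}
\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\qquad \rho=\frac1{1+R^3},\\
&\rho\dot u-\mu\D u-(\mu+\lambda)\n\dv u+\n p=0,\\
&R\ddot R+\frac32\dot R^2+\eta\frac{\dot R}{R}=P(R)-p.
\end{aligned}
\end{cases}
\label{system}
\end{equation}
Here $P(R)=aR^{-3\gamma}-\sigma R^{-1}$ accounts for a polytropic gas and for surface tension. A constant vapor pressure can be absorbed in $p$. The coefficients are constants satisfying:
\begin{equation}
\mu>0,\quad \nu=2\mu+\lambda\geq0,\quad\eta\geq0,\quad a>0,\quad\gamma>1,\quad\sigma\geq0.
\label{coeff}
\end{equation}
We work on a flat torus $\T^N$ of arbitrary periods, with $N=2$ or $3$. The case $N=2$ describes the planar flows of the mixture, for which nothing depends on $x_3$ and $u_3=0$. The initial data are $R_0$ and $u_0$, since the mass equation determines $\dot R$ from $R$ and $\dv u$.

Let us recall the energy of the system. We set:
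$$V(R)=\frac{a}{3\gamma-3}R^{3-3\gamma}+\frac\sigma2R^2,\qquad\mbox{so that}\quad V'(R)=-R^2P(R).$$
Smooth solutions satisfy (see the appendix):
\begin{equation}
\begin{aligned}
&\frac{d}{dt}\int\rho\Big(\frac12|u|^2+\frac32R^3\dot R^2+3V(R)\Big)dx\\
&\hspace{3cm}+\int\big(\mu|\curl u|^2+\nu(\dv u)^2+3\eta\rho R\dot R^2\big)dx=0.
\end{aligned}
\label{energy}
\end{equation}

Our aim is to decide whether large smooth solutions remain smooth. The main difficulty is the collapse of bubbles. The identity (\ref{energy}) controls the energy of the bubbles only on average, so a few of them could receive a very large energy from the surrounding flow. They would then shrink violently and emit pressure pulses, which act in turn on the other bubbles. A second difficulty is the vacuum, which corresponds to $R\to+\infty$. Finally the viscosity gives no spatial smoothing of $\dv u$, because this quantity is tied to $\dot R$.

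Let us mention some earlier works. S. Gavrilyuk and V. Teshukov \cite{GT} describe the structure that the inviscid model shares with the Green--Naghdi equations of shallow water. For the latter, local well-posedness in Sobolev spaces can be found in V. Duch\^ene and S. Israwi \cite{DI}. C.-C. Lai and M. Weinstein \cite{LW} study the stability of a single bubble, and M. Hillairet, H. Mathis and N. Seguin \cite{HMS} justify a related averaged model in dimension one. To our knowledge, no global regularity result for large data is available for (\ref{system}) when $N\geq2$.

More is known for the barotropic Navier--Stokes equations, where $p$ is a function of $\rho$. Global weak solutions were constructed by P.-L. Lions \cite{Li}. V. Vaigant and A. Kazhikhov \cite{VK} obtained global smooth solutions for large data in dimension two, but they need a bulk viscosity $\lambda=\rho^\beta$ with $\beta>3$. X. Huang and J. Li \cite{HL} lowered this to $\beta>\frac43$. With constant viscosities, smooth solutions can implode in dimension three \cite{MRRS}. The Serrin type criterion of X. Huang, J. Li and Z. Xin \cite{HLX} involves a bound on $\rho$ or on $\dv u$ in addition to the velocity.

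Our main result (theorem \ref{T1}) is that for $N=2$, under the sole assumption (\ref{coeff}), all smooth data with $R_0>0$ generate a unique global smooth solution. For $N=3$ we show (theorem \ref{T2}) that no singularity can appear while the velocity remains bounded.

The new ingredient is a Lyapunov function for the forced Rayleigh--Plesset equation. It bounds $R$, $1/R$ and $\dot R$ by a power of the \emph{primitive in time} of the forcing, however fast the forcing oscillates. Inverting the divergence in the momentum equation, as in \cite{De,Li,VK}, expresses this primitive in terms of the velocity. In dimension two the resulting estimate costs only an arbitrarily small power of $\|\n u\|_{L^2}$, which can be absorbed. The higher order estimates adapt the method of D. Hoff \cite{Ho} and the logarithmic argument of \cite{HLX}.

In section \ref{S2} we rewrite the system and collect the classical estimates. In section \ref{S3} we prove a gain of integrability on the radius and a gain of derivative on the velocity, and we treat the case $N=2$. Section \ref{S4} contains the continuation criterion. Local existence is proved in the appendix.

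\section{Classical a priori estimates and functional inequalities}
\label{S2}
\subsection{Classical a priori estimates}
\begin{notation}
Integrals without a domain are taken over $\T^N$, $\|\cdot\|_q$ is the norm of $L^q(\T^N)$, and repeated indices are summed. We set:
$$\theta=\dv u,\qquad\omega=\curl u,\qquad F=\nu\theta-p,\qquad Q=R+\frac1R+|\dot R|.$$
For $N=2$ the curl is that of the associated planar flow. We also write $\|u\|_{X^s}=\|u\|_{H^s}+\|\dv u\|_{H^s}$.
\end{notation}
The mass equation means that $\theta=3\rho R^2\dot R$. It also gives $\frac d{dt}\int\rho f=\int\rho\dot f$ for every smooth $f$. The last two equations of (\ref{system}) become:
\begin{equation}
\rho\dot u=\n F-\mu\curl\omega,
\label{mom}
\end{equation}
\begin{equation}
R\ddot R+\frac32\dot R^2+\zeta(R)\dot R-P(R)=F,\qquad\zeta(R)=\frac\eta R+\frac{3\nu R^2}{1+R^3}.
\label{RP}
\end{equation}
Notice that $0\leq R\zeta(R)\leq\eta+3\nu$. We check in the appendix that (\ref{RP}) is equivalent to:
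\begin{equation}
\dot\theta+\theta^2=3\rho RF+S,\qquad S=3\rho R\Big(P(R)+\frac12\dot R^2-\zeta(R)\dot R\Big).
\label{theta}
\end{equation}
As $\rho$, $\rho R$ and $\rho R^2$ are at most $1$, and $Q\geq2$, we have:
\begin{equation}
|\theta|\leq3Q,\qquad|S|\leq CQ^{3\gamma},\qquad\frac1\rho\leq2Q^3.
\label{pointwise}
\end{equation}
Finally $(R,\dot R)$ is a smooth function of $(\rho,\theta)\in(0,1)\times\R$. Hence (\ref{theta}) takes the form:
\begin{equation}
F=k(\rho)\dot\theta-\Pi(\rho,\theta),
\label{Fk}
\end{equation}
where $k=(3\rho R)^{-1}>0$ and $\Pi=k(S-\theta^2)$ are smooth on $(0,1)\times\R$.

\begin{definition}
A smooth solution on $[0,T)$ is a couple $(R,u)$ in $C^\infty([0,T)\times\T^N)$, with $R>0$, which satisfies (\ref{system}), the pressure being defined by the third equation.
\end{definition}
\begin{proposition}
\label{local}
Let $R_0>0$ and $u_0$ be smooth on $\T^N$. There is a unique smooth solution with these data on a maximal interval $[0,T^*)$. Moreover $T^*$ has a positive lower bound depending only on the coefficients, on the torus, on a compact subinterval of $(0,1)$ containing the values of $\rho_0$, and on an upper bound for $\|\rho_0\|_{H^3}+\|u_0\|_{X^3}$.
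\end{proposition}
The proof is in the appendix. In all the estimates up to the end of section \ref{S4}, $(R,u)$ is this maximal solution and \emph{we suppose that $T^*<+\infty$}. The positive constants $c$ and $C$ may depend on the data, the coefficients, the torus, the Lebesgue exponents and $T^*$. They never depend on $t$ or $T$ in $[0,T^*)$.

\begin{proposition}
\label{basic}
We have on $[0,T^*)$:
\begin{equation}
\int\rho\big(|u|^2+R^3\dot R^2+R^{3-3\gamma}\big)dx+\|\theta\|_2\leq C,\qquad\int_0^{T^*}\|u\|_{H^1}^2dt\leq C,
\label{basic1}
\end{equation}
\begin{equation}
\int\rho(1-\rho)\,dx\geq c,\qquad\int\rho R\,dx\geq c,\qquad\|u\|_{H^1}\leq C(1+\|\omega\|_2).
\label{basic2}
\end{equation}
\end{proposition}
{\bf Proof:} The first integral is bounded by (\ref{energy}), and $\theta^2=9(\rho R)\rho R^3\dot R^2\leq9\rho R^3\dot R^2$.

The mass $\int\rho$ is constant and $\int\rho R^{3-3\gamma}\leq C$ with $\gamma>1$. So there is $r_0>0$, independent of $t$, such that the set $\{R\geq r_0\}$ carries at least half of the mass. As $1-\rho=R^3/(1+R^3)$, this gives the two lower bounds.

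If $0\leq w\leq1$ and $\int w\geq c$, the Poincar\'e inequality implies:
\begin{equation}
\|f\|_{H^1}\leq C\big(\|\n f\|_2+\|\sqrt w f\|_2\big).
\label{poincare}
\end{equation}
We take $w=\rho$, $f=u$ and use $\|\n u\|_2^2=\|\omega\|_2^2+\|\theta\|_2^2$. This proves the last bound in (\ref{basic2}). The time integral in (\ref{basic1}) is then controlled by (\ref{energy}).
\hfill$\Box$

\subsection{Functional inequalities}
Let $\D^{-1}$ be the inverse Laplacian acting on the mean free part of a function, and let $\mathcal R_{ij}=\p_i\p_j\D^{-1}$. This operator is bounded on $L^q$ for $1<q<+\infty$. It is the sum of a multiple of the identity and of a principal value convolution with a kernel satisfying $|K_{ij}(x)|\leq C|x|^{-N}$. In particular we have for $1<q<+\infty$, using (\ref{mom}) for the second bound:
\begin{equation}
\|\n u\|_q\leq C(\|\theta\|_q+\|\omega\|_q),\qquad\|\n F\|_q+\|\n\omega\|_q\leq C\|\rho\dot u\|_q.
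\label{elliptic}
\end{equation}
We will use three other classical facts on smooth periodic functions.
\begin{enumerate}
\item For $N=2$, the Jacobian estimate (see \cite{CLMS}):
\begin{equation}
\Big|\int f\det\n u\,dx\Big|\leq C\|\n f\|_2\|\n u\|_2^2.
\label{wente}
\end{equation}
\item For $N=3$, the logarithmic estimate of Beale--Kato--Majda type (see \cite{BKM,HLX}):
\begin{equation}
\|\mathcal R_{ij}f\|_\infty\leq C(1+\|f\|_\infty)\log(e+\|\n f\|_6).
\label{log}
\end{equation}
\item For an integer $s\geq1$ and $|\alpha|\leq s$, the Moser estimates (see \cite{Ma}):
\begin{equation}
\begin{aligned}
&\|fg\|_{H^s}\leq C(\|f\|_\infty\|g\|_{H^s}+\|f\|_{H^s}\|g\|_\infty),\\
&\|[\p^\alpha,f]g\|_2\leq C(\|\n f\|_\infty\|g\|_{H^{s-1}}+\|f\|_{H^s}\|g\|_\infty),\\
&\|\mathcal F(z)\|_{H^s}\leq C(1+\|z\|_{H^s}).
\end{aligned}
\label{moser}
\end{equation}
In the last line $\mathcal F$ is smooth and $z$ takes its values in a fixed compact subset of the domain of $\mathcal F$.
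\end{enumerate}

\section{Existence of global smooth solutions for $N=2$}
\label{S3}
\begin{theorem}
\label{T1}
Let $N=2$ and assume (\ref{coeff}). For all smooth initial data $(R_0,u_0)$ on $\T^2$ with $R_0>0$, the system (\ref{system}) has a unique smooth solution on $[0,+\infty)$.
\end{theorem}
\begin{remark}
There is no condition on the size of the data, and $P$ need not be monotone. We may take $\eta=\nu=0$, in which case the compression is not damped at all.
\end{remark}
\begin{remark}
Our bounds depend on the length of the time interval. The isothermal case $\gamma=1$ is not covered, because lemma \ref{ode} uses that $V$ blows up like a power at $R=0$.
\end{remark}

\subsection{Gain of integrability on the radius}
In this subsection $N=2$ or $3$. We begin with one bubble submitted to a given force.
\begin{lemma}
\label{ode}
Let $T<T^*$ and $M\geq1$. Let $\Phi\in C^1([0,T])$ with $|\Phi|\leq M$, and let $R>0$ be a solution on $[0,T]$ of the ordinary differential equation:
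$$R\ddot R+\frac32\dot R^2+\zeta(R)\dot R-P(R)=\dot\Phi.$$
Then $Q\leq CM^\kappa$ on $[0,T]$. Here $\kappa\geq1$ depends only on $\gamma$, and $C$ depends only on the coefficients, on $T^*$ and on an upper bound for $Q(0)$.
\end{lemma}
{\bf Proof:} We choose a primitive of the force which is positive, namely $\Psi=\Phi+2M$, so that $M\leq\Psi\leq3M$. We set:
$$y=R\dot R-\Psi,\qquad H=\frac12Ry^2+V(R).$$
The equation reads $\dot y=P-\frac12\dot R^2-\zeta\dot R$. Since $V'=-R^2P$, we get:
$$
\begin{aligned}
\dot H&=\frac12\dot Ry^2+Ry\Big(P-\frac12\dot R^2-\zeta\dot R\Big)-R^2P\dot R\\
&=-\Big(\frac\Psi2+R\zeta\Big)y\dot R-\Psi RP.
\end{aligned}
$$
The sign of $\Psi$ is useful in both terms. Indeed $y\dot R=y(y+\Psi)/R\geq-\Psi^2/(4R)$ and $0\leq\frac\Psi2+R\zeta\leq CM$, hence:
$$\dot H\leq\frac{CM^3}{R}-aMR^{1-3\gamma}+3\sigma M.$$
By Young's inequality $CM^3/R\leq aMR^{-2}+CM^5$. Moreover $R^{-2}\leq1+R^{1-3\gamma}$ because $3\gamma-1>2$. It follows that $\dot H\leq CM^5$. As $H(0)\leq CM^2$, we obtain $H\leq CM^5$ on $[0,T]$.

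The bound on $V(R)$ gives $1/R\leq CM^{5/(3\gamma-3)}$. We conclude with:
$$|\dot R|\leq\frac{|y|+\Psi}R\leq\sqrt{2H}\,R^{-3/2}+\frac{3M}R,\qquad R(t)\leq R(0)+\int_0^t|\dot R|\,ds.$$
\hfill$\Box$

We want to apply this lemma along the trajectories of the fluid, so we need the primitive of $F$ along them. Let $\bar F(t)$ be the mean value of $F$, and let:
$$\psi=\D^{-1}\dv(\rho u),\qquad G=u_i\mathcal R_{ij}(\rho u_j)-\mathcal R_{ij}(\rho u_iu_j).$$
We apply $\D^{-1}\dv$ to (\ref{mom}), where $\rho\dot u=\p_t(\rho u)+\dv(\rho u\otimes u)$. This gives $F-\bar F=\p_t\psi+\mathcal R_{ij}(\rho u_iu_j)$, that is:
\begin{equation}
F=\bar F+\dot\psi-G.
\label{flux}
\end{equation}
As $\rho\leq1$, we have for $r>N$ and $1<q<+\infty$:
\begin{equation}
\|\psi\|_{H^1}\leq C,\qquad\|\psi\|_\infty\leq C\|\rho u\|_r,\qquad\|G\|_q\leq C\|u\|_{2q}^2.
\label{psiG}
\end{equation}
The momentum equation says nothing about $\bar F$, which has to be estimated separately.
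\begin{lemma}
\label{mean}
We have $\big|\int_0^t\bar F(s)\,ds\big|\leq C$ for all $t<T^*$.
\end{lemma}
{\bf Proof:} By (\ref{RP}) and (\ref{flux}):
$$\bar F=(\p_t+u\cdot\n)(R\dot R-\psi)+\frac12\dot R^2+\zeta\dot R-P+G.$$
We use the weight $b=1-\rho$, which is small on the small bubbles. It satisfies $b\leq\min(1,R^3)$ and $\dot b=\rho\theta=3\rho^2R^2\dot R$. Multiplying by $\rho b$ and integrating, we get $\beta\bar F=I_1'+I_2$ with:
$$\beta=\int\rho b\,dx,\qquad I_1=\int\rho b\,(R\dot R-\psi)\,dx,$$
$$I_2=\int\rho\Big[b\Big(\frac12\dot R^2+\zeta\dot R-P+G\Big)-\dot b\,(R\dot R-\psi)\Big]dx.$$
We have the pointwise bounds:
$$
\begin{aligned}
&b(R+\zeta)|\dot R|\leq CR^{3/2}|\dot R|,\qquad&&b\dot R^2+|\dot b\,R\dot R|\leq4R^3\dot R^2,\\
&b|P|\leq aR^{3-3\gamma}+\sigma,&&|\dot b\,\psi|\leq|\theta||\psi|.
\end{aligned}
$$
By (\ref{basic1}) and (\ref{psiG}) with $q=2$, they imply $|I_1|\leq C$ and $|I_2|\leq C(1+\|u\|_{H^1}^2)$. So $I_2\in L^1(0,T^*)$. Moreover $\beta\geq c$ by (\ref{basic2}), and $|\beta'|=|\int\rho^2\theta|\leq C$. The result follows from:
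$$\int_0^t\bar F\,ds=\Big[\frac{I_1}\beta\Big]_0^t+\int_0^t\Big(\frac{I_1\beta'}{\beta^2}+\frac{I_2}\beta\Big)ds.$$
\hfill$\Box$

\begin{proposition}
\label{integ}
Let $1\leq q\leq+\infty$ and $m=\kappa(q+3)$. For all $T<T^*$ we have:
$$\sup_{t\leq T}\|Q\|_q\leq C\Big(1+\sup_{t\leq T}\|\psi\|_\infty+\int_0^T\|G\|_m\,dt\Big)^{4\kappa}.$$
\end{proposition}
{\bf Proof:} Let $\Lambda\geq1$ be the quantity in parentheses. Let $X(t,\cdot)$ be the flow of $u$, which pushes the measure $\rho_0\,dx$ forward to $\rho(t)\,dx$. We set:
$$\Phi(t,x)=\int_0^tF(s,X(s,x))\,ds,\qquad M(x)=1+\sup_{t\leq T}|\Phi(t,x)|.$$
By (\ref{flux}) and lemma \ref{mean}:
$$M(x)\leq C+2\sup_{t\leq T}\|\psi\|_\infty+\int_0^T|G(s,X(s,x))|\,ds.$$
Minkowski's inequality and $\rho\leq1$ give $\|M\|_{L^m(\rho_0dx)}\leq C\Lambda$. By (\ref{RP}) and lemma \ref{ode} we have $Q(t,X(t,x))\leq CM(x)^\kappa$. This settles the case $q=+\infty$. For $q<+\infty$ we use (\ref{pointwise}):
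$$\int Q^q\,dx\leq2\int\rho\,Q^{q+3}dx\leq C\int\rho_0M^m\,dx\leq C\Lambda^m,$$
and $m/q\leq4\kappa$.
\hfill$\Box$

\subsection{Gain of derivative on the velocity}
\begin{notation}
We define $D(t)\geq0$ by $D^2=\int\big(\rho|\dot u|^2+3\rho RF^2\big)dx$.
\end{notation}
The vorticity has zero mean. By (\ref{elliptic}), (\ref{basic2}) and (\ref{poincare}) with $w=\rho R$, we have:
\begin{equation}
\|F\|_{H^1}+\|\omega\|_{H^1}\leq CD.
\label{FD}
\end{equation}
\begin{proposition}
\label{H1}
For $N=2$ or $3$ we have:
\begin{equation}
\mu\frac d{dt}\|\omega\|_2^2+D^2\leq Cg(t)\big(1+\|\omega\|_2^2\big)+C\|Q\|_{6\gamma}^{6\gamma}
\label{H1ineq}
\end{equation}
with $g=\|u\|_\infty^2$. If $N=2$, this also holds with $g=1+\|\omega\|_2^2$.
\end{proposition}
{\bf Proof:} We multiply (\ref{mom}) by $\dot u$ and integrate by parts:
$$\int\big(\rho|\dot u|^2+F\dv\dot u+\mu\,\omega\cdot\curl\dot u\big)dx=0.$$
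We have $\dv\dot u=\dot\theta+\theta^2+J$, where:
$$J=\p_iu_j\p_ju_i-\theta^2=\dv(u\cdot\n u-\theta u).$$
Using (\ref{theta}) we obtain:
$$\frac\mu2\frac d{dt}\|\omega\|_2^2+D^2=-\int FS\,dx-\int FJ\,dx-\mu\int\omega\cdot\curl(u\cdot\n u)\,dx.$$
By (\ref{pointwise}) and (\ref{FD}), the first term on the right is at most $CD\|Q\|_{6\gamma}^{3\gamma}$. After one integration by parts, the last two are at most:
$$CD\|u\|_\infty\|\n u\|_2\leq CD\|u\|_\infty(1+\|\omega\|_2).$$
Young's inequality gives (\ref{H1ineq}) with $g=\|u\|_\infty^2$.

If $N=2$ we have $J=-2\det\n u$, so (\ref{wente}) gives $|\int FJ|\leq CD(1+\|\omega\|_2^2)$. Regarding $\omega$ as a scalar, we also have $\curl(u\cdot\n u)=\dv(\omega u)$. By Ladyzhenskaya's inequality:
$$\Big|\int\omega\dv(\omega u)\,dx\Big|=\frac12\Big|\int\theta\omega^2dx\Big|\leq\|\theta\|_2\|\omega\|_4^2\leq CD\|\omega\|_2.$$
We conclude again by Young's inequality.
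\hfill$\Box$

In dimension two, the last two propositions can be combined without any smallness condition.
\begin{proposition}
\label{closure}
Let $N=2$. Then:
$$\sup_{t<T^*}\|u\|_{H^1}+\int_0^{T^*}\|u\|_\infty^2\,dt\leq C.$$
\end{proposition}
{\bf Proof:} For $T<T^*$ we set $A(T)=1+\sup_{t\leq T}\|\omega\|_2^2$, which is finite.

The space $H^1(\T^2)$ is embedded in every $L^q$ with $q<+\infty$. So (\ref{psiG}) and (\ref{basic1}) give, for every $1<m<+\infty$:
$$\int_0^T\|G\|_m\,dt\leq C\int_0^T\|u\|_{H^1}^2dt\leq C.$$
Next let $\e=1/(24\gamma\kappa)$, and define $r>2$ by $\frac1r=\frac{1-\e}2+\frac\e4$. By (\ref{psiG}), H\"older's inequality and proposition \ref{basic}, we have for $t\leq T$:
$$\|\psi\|_\infty\leq C\|\rho u\|_2^{1-\e}\|u\|_4^\e\leq CA(T)^{\e/2}.$$
Proposition \ref{integ} then yields, for every $q<+\infty$:
\begin{equation}
\sup_{t\leq T}\|Q\|_q\leq CA(T)^{2\kappa\e}.
\label{Qeps}
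\end{equation}
In particular $\|Q\|_{6\gamma}^{6\gamma}\leq CA(T)^{1/2}$ on $[0,T]$.

We now use (\ref{H1ineq}) with $g=1+\|\omega\|_2^2$, which belongs to $L^1(0,T^*)$ by (\ref{basic1}). Gronwall's lemma gives:
$$A(T)+\int_0^TD^2dt\leq CA(T)^{1/2}.$$
Hence $A(T)$ and $\int_0^TD^2dt$ are bounded independently of $T$, and $\|u\|_{H^1}\leq C$ by (\ref{basic2}). By (\ref{Qeps}) and (\ref{pointwise}) we also get $\|\theta\|_4\leq C$. Finally (\ref{elliptic}) and (\ref{FD}) imply $\|u\|_\infty\leq C\|u\|_{W^{1,4}}\leq C(1+D)$, which is square integrable.
\hfill$\Box$

\medskip\noindent
{\bf Proof of theorem \ref{T1}:} Local existence and uniqueness are given by proposition \ref{local}. If $T^*$ were finite, proposition \ref{closure} would show that $u$ belongs to $L^\infty(0,T^*;L^4)\cap L^2(0,T^*;L^\infty)$. This contradicts theorem \ref{T2} below, with $r=4$.
\hfill$\Box$

\section{Continuation of smooth solutions for $N=2$ and $N=3$}
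\label{S4}
\begin{theorem}
\label{T2}
Let $N=2$ or $3$, assume (\ref{coeff}), and let $(R,u)$ be a maximal smooth solution. If $T^*<+\infty$, then for every $r>3$:
\begin{equation}
\sup_{t<T^*}\|u\|_r+\int_0^{T^*}\|u\|_\infty^2\,dt=+\infty.
\label{criterion}
\end{equation}
In particular $u$ is unbounded on $[0,T^*)\times\T^N$.
\end{theorem}
\begin{remark}
Nothing is assumed on $R$, on $\rho$ or on $\dv u$. Thus neither a collapse of bubbles nor a vacuum can appear in a flow whose velocity stays bounded.
\end{remark}
{\bf Proof of theorem \ref{T2}:} A solution on $\T^2$ is also a planar solution on $\T^2\times(\R/\mathbb Z)$, so we write the estimates for $N=3$. We suppose that the left side of (\ref{criterion}) is finite for some $r>3$, and we let the constants depend on it. We show that $\rho$ stays in a compact subinterval of $(0,1)$ and that $\|\rho\|_{H^3}+\|u\|_{X^3}\leq C$. Proposition \ref{local}, applied at a time close to $T^*$, then contradicts the maximality of $T^*$.

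\subsubsection*{1) Pointwise control of the bubbles}
By (\ref{psiG}) we have $\|\psi\|_\infty\leq C$, and $G\in L^1(0,T^*;L^m)$ for every $m<+\infty$. Proposition \ref{integ} gives $\|Q\|_q\leq C$ for every $q<+\infty$. We apply Gronwall's lemma to (\ref{H1ineq}) with $g=\|u\|_\infty^2$, and then use (\ref{pointwise}), (\ref{elliptic}) and (\ref{FD}). This gives:
\begin{equation}
\|u\|_{H^1}\leq C,\qquad\int_0^{T^*}D^2dt\leq C,\qquad\|\n u\|_6\leq C(1+D).
\label{step1}
\end{equation}
The function $G$ is a commutator:
$$G(x)=\int K_{ij}(x-x')\big(u_i(x)-u_i(x')\big)(\rho u_j)(x')\,dx'.$$
By Morrey's inequality $|u(x)-u(x')|\leq C\|\n u\|_6|x-x'|^{1/2}$. Hence $\|G\|_\infty\leq C\|\n u\|_6\|u\|_\infty$, which belongs to $L^1(0,T^*)$. Proposition \ref{integ} with $q=+\infty$ gives $Q\leq C$.

So $z=(\rho,\theta)$ stays in a compact subset of $(0,1)\times\R$. In particular $1/\rho$, $k$, $1/k$, $\Pi$ and their derivatives with respect to $z$ are bounded.

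\subsubsection*{2) Control of the acceleration}
Let $Z=1+\|\dot u\|_2^2+\|\dot\theta\|_2^2$. By step 1 and (\ref{Fk}), $Z$ is comparable to $1+D^2$, so $Z\in L^1(0,T^*)$. By (\ref{FD}), (\ref{step1}) and interpolation:
\begin{equation}
\|F\|_6+\|\n u\|_6\leq CZ^{1/2},\qquad\|\n u\|_3\leq CZ^{1/4}.
\label{Z}
\end{equation}
We write (\ref{mom}) as $\rho\dot u_i=\p_j\Sigma_{ij}$, with $\Sigma_{ij}=F\delta_{ij}+\mu(\p_ju_i-\p_iu_j)$. Following \cite{Ho}, we apply the operator $f\mapsto\p_tf+\dv(uf)$ and we get:
$$\rho\ddot u_i=\p_j(\dot\Sigma_{ij}+\theta\Sigma_{ij})-\p_l(\Sigma_{ij}\p_ju_l).$$
Here $\dot\Sigma_{ij}=\dot F\delta_{ij}+\mu(\p_j\dot u_i-\p_i\dot u_j)+O(|\n u|^2)$. We multiply by $\dot u_i$ and integrate. By (\ref{Z}):
\begin{equation}
\begin{aligned}
&\frac12\frac d{dt}\int\rho|\dot u|^2dx+\int\dot F\dv\dot u\,dx+\mu\|\curl\dot u\|_2^2\\
&\hspace{2cm}\leq C(\|F\|_4+\|\n u\|_4)\|\n u\|_4\|\n\dot u\|_2\leq CZ\|\n\dot u\|_2.
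\end{aligned}
\label{hoff}
\end{equation}
We have $\dv\dot u=\dot\theta+h$ with $h=\p_iu_j\p_ju_i$, and we treat the two parts separately. By (\ref{Fk}) and step 1, $\dot F=k\ddot\theta+O(1+|\dot\theta|)$. Therefore:
$$\int\dot F\dot\theta\,dx=\frac12\frac d{dt}\int k\dot\theta^2dx+O(Z).$$
Next $|\dot h+\theta h|\leq C(|\n u||\n\dot u|+|\n u|^3)$, so that:
$$
\begin{aligned}
\int\dot Fh\,dx&=\frac d{dt}\int Fh\,dx-\int F(\dot h+\theta h)\,dx\\
&=\frac d{dt}\int Fh\,dx+O\big(Z\|\n\dot u\|_2+Z^2\big).
\end{aligned}
$$
Moreover $|\int Fh|\leq C\|F\|_6\|\n u\|_3\|\n u\|_2\leq CZ^{3/4}$. For a large enough constant $C_0$, the quantity
$$\widetilde Z=C_0+\frac12\int\big(\rho|\dot u|^2+k\dot\theta^2\big)dx+\int Fh\,dx$$
is therefore comparable to $Z$. Finally:
$$\|\n\dot u\|_2^2=\|\curl\dot u\|_2^2+\|\dot\theta+h\|_2^2\leq\|\curl\dot u\|_2^2+CZ^2.$$
So (\ref{hoff}) gives $\widetilde Z'+\frac\mu2\|\n\dot u\|_2^2\leq CZ\widetilde Z$. As $Z$ is integrable, Gronwall's lemma implies:
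\begin{equation}
Z\leq C,\qquad\Gamma:=1+\|\dot u\|_{H^1}\in L^2(0,T^*).
\label{step2}
\end{equation}
In particular $\|F\|_{H^1}+\|u\|_\infty\leq C$.

\subsubsection*{3) Control of $\n\rho$ and $\n\theta$ in $L^6$}
By (\ref{elliptic}) and (\ref{step2}) we have $\|F\|_{W^{1,6}}+\|\omega\|_{W^{1,6}}\leq C\Gamma$, and hence $\|F\|_\infty\leq C\Gamma$. The divergence free part of $u$ is bounded by $C\Gamma$ in $W^{2,6}$. We apply (\ref{log}) to its gradient part and obtain:
\begin{equation}
\|\n u\|_\infty\leq C\Gamma+C\log(e+\|\n z\|_6).
\label{lip}
\end{equation}
The mass equation and (\ref{Fk}) form a transport system:
\begin{equation}
\p_tz+u\cdot\n z=\mathcal F_0(z)+\mathcal F_1(z)F,
\label{z}
\end{equation}
with $\mathcal F_0=(-\rho\theta,\Pi/k)$ and $\mathcal F_1=(0,1/k)$. Differentiating it once we find:
$$\frac d{dt}\|\n z\|_6\leq C\big(1+\|\n u\|_\infty+\|F\|_\infty\big)\|\n z\|_6+C\|\n F\|_6.$$
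By (\ref{lip}), the function $\ell=\log(e+\|\n z\|_6)$ satisfies $\ell'\leq C\Gamma+C\ell$, so it is bounded. We conclude that:
\begin{equation}
\|z\|_{W^{1,6}}\leq C,\qquad\|\n u\|_\infty+\|\n^2u\|_6\leq C\Gamma.
\label{step3}
\end{equation}
It follows that multiplication by a fixed smooth function of $z$ is bounded on $H^1$, uniformly in time.

\subsubsection*{4) Higher order derivatives}
Let $Y^2=1+\|z\|_{H^3}^2+\|\D\omega\|_2^2$. Then:
$$\|u\|_{X^3}\leq CY,\qquad\|u\|_{H^4}\leq C(Y+\|\n\D\omega\|_2).$$
We take the divergence and the curl of (\ref{mom}):
$$\D F=\n\rho\cdot\dot u+\rho(\dot\theta+h),$$
$$\p_t\omega-\frac\mu\rho\D\omega=f,\qquad f=-\frac1\rho\n\rho\times\dot u-\curl(u\cdot\n u).$$
The product is continuous from $H^2\times H^1$ to $H^1$, so $\|\n\rho\otimes\dot u\|_{H^1}\leq C\Gamma Y$. By (\ref{Fk}), (\ref{step2}) and (\ref{step3}) we have $\|\dot\theta\|_{H^1}\leq C$ and:
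$$\|h\|_{H^1}+\|u\cdot\n u\|_{H^2}\leq C\|u\|_{W^{1,\infty}}\|u\|_{H^3}\leq C\Gamma Y.$$
Hence:
\begin{equation}
\|F\|_{H^3}+\|f\|_{H^1}\leq C\Gamma Y.
\label{F3}
\end{equation}
We apply $\p^\alpha$, $|\alpha|\leq3$, to (\ref{z}). By (\ref{moser}) and (\ref{F3}), the right side is bounded by $C\Gamma Y$ in $L^2$. By the Leibniz rule and (\ref{step3}):
$$
\begin{aligned}
\|[\p^\alpha,u\cdot\n]z\|_2&\leq C\big(\|\n u\|_\infty\|z\|_{H^3}+\|\n^2u\|_6\|z\|_{W^{2,3}}+\|\n^3u\|_3\|\n z\|_6\big)\\
&\leq C\Gamma Y+C\|\n\D\omega\|_2.
\end{aligned}
$$
Therefore:
$$\frac d{dt}\|z\|_{H^3}^2\leq C\Gamma Y^2+CY\|\n\D\omega\|_2.$$
Next we multiply the equation of $\omega$ by $\D^2\omega$. As $1/\rho\geq1$, we get:
$$\frac12\frac d{dt}\|\D\omega\|_2^2+\mu\|\n\D\omega\|_2^2\leq C\big(\|\n\rho\|_6\|\D\omega\|_3+\|\n f\|_2\big)\|\n\D\omega\|_2,$$
where $\|\D\omega\|_3\leq CY^{1/2}\|\n\D\omega\|_2^{1/2}$. We add the last two inequalities and use (\ref{F3}) and Young's inequality. This gives $(Y^2)'\leq C\Gamma^2Y^2$. By (\ref{step2}), $Y$ is bounded on $[0,T^*)$, which ends the proof.
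\hfill$\Box$

\section{Appendix}
\subsection{Computation of the pressure term and energy identity}
Let $v=R^3$. The mass equation gives $\theta=\rho\dot v$ and $\dot\rho=-\rho\theta$, hence:
$$\dot\theta+\theta^2=\rho\ddot v=3\rho R\,(R\ddot R+2\dot R^2).$$
This shows that (\ref{RP}) and (\ref{theta}) are equivalent.

To obtain (\ref{energy}) we multiply the momentum equation by $u$:
$$\frac12\frac d{dt}\int\rho|u|^2dx+\int(\mu|\omega|^2+\nu\theta^2)\,dx=\int p\theta\,dx=3\int\rho\,pR^2\dot R\,dx.$$
It remains to multiply the Rayleigh--Plesset equation by $R^2\dot R$, which gives:
$$pR^2\dot R=-(\p_t+u\cdot\n)\Big(\frac12R^3\dot R^2+V(R)\Big)-\eta R\dot R^2.$$

\subsection{Local existence}
We prove proposition \ref{local} by the energy method, in the spaces $X^s$ that are used for the Green--Naghdi equations (see \cite{DI}). The system consists of the mass equation, (\ref{mom}) and (\ref{Fk}). Let:
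$$\mathcal B(w,\va)=\int\big(\rho\,w\cdot\va+k(\rho)\dv w\dv\va\big)dx.$$
Equations (\ref{mom}) and (\ref{Fk}) mean that for every smooth vector field $\va$:
\begin{equation}
\mathcal B(\p_tu,\va)=\int(f_1\cdot\va+f_2\dv\va)\,dx,
\label{weak}
\end{equation}
with $f_1=-\rho u\cdot\n u-\mu\curl\omega$ and $f_2=\Pi(\rho,\theta)-k(\rho)\,u\cdot\n\theta$.

Let $\mathcal P_n$ be the orthogonal projection on trigonometric polynomials of degree at most $n$. We look for such polynomials $(\rho,u)$, starting from $\mathcal P_n(\rho_0,u_0)$, which satisfy $\p_t\rho+\mathcal P_n\dv(\rho u)=0$ and (\ref{weak}) for all $\va=\mathcal P_n\va$. The form $\mathcal B$ is positive definite as long as $0<\rho<1$, so this is a smooth system of ordinary differential equations.

Assume that $2\delta\leq\rho_0\leq1-2\delta$, and set:
$$U_s=1+\|\rho\|_{H^s}+\|u\|_{X^s},\qquad L=1+\|\omega\|_{H^3}.$$
We work on a time interval where $\delta\leq\rho\leq1-\delta$ and $U_3\leq K$. There $\rho$, $u$ and $\theta$ are bounded in $W^{1,\infty}$, and $\p_t\rho$ is bounded in $H^2\subset L^\infty$. The constants below depend on $\delta$, $K$ and $s$, but not on $n$.

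\subsubsection*{1) Control of the time derivative}
Let $w=\p_tu$. By (\ref{moser}) we have $\|f_1\|_{H^j}+\|f_2\|_{H^j}\leq C(U_{j+1}+\|\omega\|_{H^{j+1}})$. We take $\va=(-1)^{j}\p^{2\alpha}w$ in (\ref{weak}), with $|\alpha|=j$. The coercivity of $\mathcal B$ on $X^0$ gives:
$$\|\p^\alpha w\|_{X^0}\leq C\big(U_{j+1}+\|\omega\|_{H^{j+1}}+\|[\p^\alpha,\rho]w\|_2+\|[\p^\alpha,k]\dv w\|_2\big).$$
The commutators vanish for $j=0$. For $j=1,2$ they are bounded by $C\|w\|_{X^{j-1}}$, because $\rho$ and $k$ are bounded in $H^3$. Hence:
$$\|w\|_\infty+\|\dv w\|_\infty\leq C\|w\|_{X^2}\leq CL.$$
For $j\geq3$, (\ref{moser}) bounds the commutators by $C(\|w\|_{X^{j-1}}+LU_j)$. By induction we get, for every integer $s\geq3$:
\begin{equation}
\|w\|_{X^{s-1}}\leq C(\|\omega\|_{H^s}+LU_s).
\label{dt}
\end{equation}

\subsubsection*{2) Energy estimates}
We take $\va=(-1)^{|\alpha|}\p^{2\alpha}u$ in (\ref{weak}), with $|\alpha|\leq s$. We integrate by parts in the two transport terms
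$$\int\rho\,(u\cdot\n\p^\alpha u)\cdot\p^\alpha u\,dx,\qquad\int k\,(u\cdot\n\p^\alpha\theta)\,\p^\alpha\theta\,dx,$$
and we estimate $\Pi$ and all the commutators by (\ref{moser}). This gives:
$$\frac12\frac d{dt}\mathcal B(\p^\alpha u,\p^\alpha u)+\mu\|\p^\alpha\omega\|_2^2\leq CU_s\big(\|w\|_{X^{s-1}}+LU_s\big).$$
Since $\|\rho\theta\|_{H^s}\leq CU_s$, the mass equation gives in the same way $\frac d{dt}\|\rho\|_{H^s}^2\leq CU_s^2$. Let:
$$\mathcal E_s=1+\|\rho\|_{H^s}^2+\sum_{|\alpha|\leq s}\mathcal B(\p^\alpha u,\p^\alpha u).$$
This quantity is comparable to $U_s^2$, with constants independent of $K$. By (\ref{dt}) and Young's inequality:
\begin{equation}
\mathcal E_s'+\mu\|\omega\|_{H^s}^2\leq CL\,\mathcal E_s.
\label{Es}
\end{equation}
For $s=3$ the right side is at most $\frac\mu2\|\omega\|_{H^3}^2+C$. We choose $K$ large in terms of $\delta$ and of the initial value of $U_3$. For large $n$, the conditions $U_3\leq K$ and $\delta\leq\rho\leq1-\delta$ then persist on an interval $[0,T_0]$, with $T_0>0$ depending only on $\delta$, $K$, the coefficients and the torus. Moreover $L$ is bounded in $L^2(0,T_0)$.

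By (\ref{Es}), every $U_s$ is then bounded on the same interval, uniformly in $n$. So are the first time derivatives in every $H^s$, by (\ref{dt}) and the mass equation. Ascoli's theorem provides a solution which is Lipschitz in time with values in every $H^s$. The operator defined by $\mathcal B$ is invertible by coercivity and depends smoothly on $\rho$. Differentiating (\ref{weak}) and the mass equation in time, and arguing as in step 1, we see that the solution is smooth in time as well.

\subsubsection*{3) Uniqueness}
Let $(\rho,u)$ and $(\rho',u')$ be two smooth solutions, and let $\varrho=\rho-\rho'$ and $w=u-u'$. We test the difference of the mass equations with $\varrho$, and the difference of the equations (\ref{weak}) with $w$. The viscous term has the good sign, and we integrate by parts in the transport terms. The remaining terms are quadratic in $(\varrho,w,\dv w)$, with coefficients that are bounded on compact time intervals. Thus:
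$$\frac d{dt}\big(\|\varrho\|_2^2+\mathcal B(w,w)\big)\leq C\big(\|\varrho\|_2^2+\mathcal B(w,w)\big),$$
and uniqueness follows from Gronwall's lemma.
\hfill$\Box$

\end{document}
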